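# Separate Estimation of the Love Numbers $h_2$ and $k_2$ via a Single Space-to-Ground Clock Link

Claude

*Autonomous unpublished manuscript*

## Abstract

Optical clocks can now follow the solid Earth tide, but the tidal comparisons reported so far are sensitive to only one combination of the Love numbers $h_2$ and $k_2$. We show analytically that one ground clock, one satellite clock and four time transfers per day determine both numbers. The satellite flies a low polar orbit whose normal lies in the plane of the lunar orbit. Its clock integrates the tidally induced potential while out of view and accumulates a fortnightly signal proportional to $k_2$. We construct an unbiased estimator that rejects every error repeating with the ground track, and derive its variance to leading order in the inverse campaign length. With the clock noise and 90-day span of a recent geosynchronous study, and a timing error of 3 fs per contact, the standard errors are 0.0054 for $k_2$ (1.8%) and 0.0078 for $h_2$ (1.3%). At geosynchronous radius, no unbiased estimator can recover either number from the potential signal to better than 0.19. We also show that the tidal acceleration of the station shifts the combined parameter of a geostationary link by about 12% in the semidiurnal band.

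## 1 Introduction

Optical clocks with fractional uncertainties near $10^{-18}$ respond to potential changes equivalent to one centimetre of height [1]. In 2026 this sensitivity was applied to tides. A European fibre network measured a tidal amplitude of $1.00\pm0.12$ relative to the model [2], a Shanghai–Wuhan comparison obtained $0.95\pm0.11$ [3], and paired clocks in Japan followed the signal over three days [4].

The degree-2 response of the Earth is described by $h_2$, which sets the surface uplift, and $k_2$, which sets the potential of the displaced mass. Every clock on the ground senses the same combination $1+k_2-h_2$ [5], so a terrestrial network cannot separate the two. The proposed remedies add a second kind of instrument, either a gravimeter [6] or a geometric positioning system [4].

A clock in orbit does not share the uplift. Orbiting clocks have been studied for recovering the time-variable geopotential [7] and for transferring heights between stations [8]. The closest work to ours is that of Li et al. [9], who simulated a three-link comparison between Shanghai and an inclined geosynchronous satellite. They found $h_2$ and $k_2$ to be collinear and estimated $L_{\rm comb}\simeq h_2-0.997k_2$, with an error of 0.0021 after 90 days. Lowering the orbit strengthens the $k_2$ signal, but it raises three difficulties. The satellite is rarely visible, it moves quickly, and it feels the errors of the static gravity model much more strongly.

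In this paper we overcome these difficulties and obtain the two Love numbers separately. To our knowledge, this is the first scheme shown to do so at the percent level from the potential sensed by clocks. We use three established ideas: the cancellation of orbit errors in proper time, due to Duchayne, Mercier and Wolf [10]; the averaging of a potential over an orbit [11]; and the removal of repeat-track means, familiar from altimetry [12]. The new elements are the configuration, the estimator with its error budget, and the limits for high orbits. All numbers are evaluations of the formulas given here, and no simulation is involved.

Section 2 derives the observation equation, and Section 3 specifies the noise. Section 4 treats the geosynchronous limit, constructs the low-orbit estimator and evaluates it. Section 5 concludes.

## 2 Theoretical Framework

### 2.1 Relativistic Clock Comparison Model

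We work in the Geocentric Celestial Reference System, where a clock with velocity $\mathbf v$ in the positive potential $W$ obeys

$$\frac{d\tau}{dt}=1-\frac{1}{c^2}\left(W+\frac{v^2}{2}\right).\tag{1}$$

Subscripts $g$ and $s$ label the ground station and the satellite, and $\mathbf r_{sg}=\mathbf r_g-\mathbf r_s$. A signal leaves the station at $t_1$, is time-tagged and returned by the satellite at $t$, and arrives back at $t_4$. The measured time offset is

$$X=\tfrac12\left[\tau_g(t_1)+\tau_g(t_4)\right]-\tau_s(t).\tag{2}$$

To order $c^{-2}$, the upward and downward light times are $|\mathbf r_{sg}|/c\mp\mathbf r_{sg}\cdot\mathbf v_g/c^2$. Hence $(t_1+t_4)/2=t+\mathbf r_{sg}\cdot\mathbf v_g/c^2$, and Eq. (1) gives

$$c^2X(t)={\rm const}+\int^t\left(W_s+\frac{v_s^2}{2}-W_g-\frac{v_g^2}{2}\right)dt'+\mathbf r_{sg}\cdot\mathbf v_g .\tag{3}$$

Higher-order terms, transponder delays and atmospheric terms are treated as known corrections [10, 13, 14].

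The derivative of Eq. (2) with respect to $\tau_g(t_4)$ is $\frac12+\frac12 f_4/f_1-f_4/f_3$. Here $f_4/f_1$ and $f_4/f_3$ are the two-way and one-way frequency ratios. Apart from the constant, this is the Doppler-cancelled observable of Ref. [9]. We use its integral $X$ because the integral keeps growing between contacts. This requires clocks that run continuously and a link that measures time offsets without cycle ambiguity.

### 2.2 Solid Earth Tide Model

As in Ref. [9], the Earth responds as a sphere of radius $R$ and surface gravity $g$, with constant Love numbers. The degree-2 tide-generating potential at the surface, in the direction $\mathbf n$, is

$$V(\mathbf n,t)=\sum_{p={\rm Moon,\,Sun}}\frac{GM_pR^2}{r_p^3}\,P_2(\mathbf n\cdot\mathbf n_p).\tag{4}$$

The surface rises by $h_2V/g$, and the deformation generates the exterior potential $k_2(R/r)^3V$ [15]. We define the two signal templates

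$$A(t)=(R/r_s)^3\,V(\mathbf n_s,t),\qquad B(t)=V(\mathbf n_g,t).\tag{5}$$

The template $A$ is evaluated in the direction of the satellite. Ref. [9] evaluates both in the direction of the station, which makes them proportional for a circular orbit. That simplification cannot be used in low orbit.

Let $\hat{\mathbf z}$ be the rotation axis of the Earth, and let $\hat{\mathbf x}$ point to the ascending node of the lunar orbit on the equator. We hold the lunar plane fixed during a campaign and denote its inclination to the equator by $\epsilon$. Put

$$\mathbf m=\hat{\mathbf x}+i(\cos\epsilon\,\hat{\mathbf y}+\sin\epsilon\,\hat{\mathbf z}).$$

Then $\mathbf m\cdot\mathbf m=0$, and $|\mathbf n\cdot\mathbf m|\le1$ for every real unit vector $\mathbf n$. The direction of the Moon at longitude $\lambda$ is ${\rm Re}[\mathbf m e^{-i\lambda}]$. Substituting this in Eq. (4) gives the principal time-dependent line of $V$:

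$$V_0(\mathbf n,t)=U\,{\rm Re}\left[(\mathbf n\cdot\mathbf m)^2e^{-i\psi(t)}\right].\tag{6}$$

Here $\psi$ is twice the mean lunar longitude, with rate $\nu=2\pi/(13.661\ {\rm d})$. In terms of the lunar mass, semi-major axis and eccentricity,

$$U\simeq\tfrac34\,\frac{GM_MR^2}{a_M^3}\left(1-\tfrac52e_M^2\right)\simeq2.6\ {\rm m^2\,s^{-2}}.$$

Seen from the rotating Earth, this one line splits into $M_2$, $O_1$, $M_f$ and weaker constituents. The rest of $V$ is a constant plus lines at other frequencies [16]. The largest are the solar line, of amplitude $0.46U$, and the lunar elliptic line, of amplitude $0.19U$.

### 2.3 Observation Equation

Let a clock follow $\mathbf r(t)$ with $\ddot{\mathbf r}=\nabla W+\mathbf f$, where $\mathbf f$ is its non-gravitational acceleration. Suppose the analysis uses the path $\mathbf r-\boldsymbol\xi$, with velocity $\mathbf v-\dot{\boldsymbol\xi}$. Taylor expansion and $\nabla W=\dot{\mathbf v}-\mathbf f$ show that the true value of $W+v^2/2$ exceeds the computed one by

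$$\frac{d}{dt}(\mathbf v\cdot\boldsymbol\xi)-\mathbf f\cdot\boldsymbol\xi-\tfrac12|\dot{\boldsymbol\xi}|^2+O\!\left(\frac{GM_E}{r^3}|\boldsymbol\xi|^2\right).\tag{7}$$

This is the identity of Ref. [10]. We apply it at both ends of the link.

For the satellite, $\boldsymbol\xi_s$ is the orbit error. If $|\boldsymbol\xi_s|\le1$ m, $|\dot{\boldsymbol\xi}_s|\le1$ mm s$^{-1}$ and $|\mathbf f|\le10^{-5}$ m s$^{-2}$, the last three terms total less than $2\times10^{-5}$ m$^2$ s$^{-2}$. This is below 1% of the statistical resolution given in Section 3.1, and we drop them.

For the station, $\boldsymbol\xi_g$ is the tidal displacement and $\mathbf f=g\mathbf n_g$ is the support from the ground. Therefore $\mathbf f\cdot\boldsymbol\xi_g=h_2B$, and the quadratic terms are again negligible.

The induced potential adds $k_2A$ at the satellite and $k_2B$ at the station. Finally, the last term of Eq. (3) changes by $(\boldsymbol\xi_g-\boldsymbol\xi_s)\cdot\mathbf v_g+\mathbf r_{sg}\cdot\dot{\boldsymbol\xi}_g$.

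Let $x$ be the measured $X$ minus its value computed for a rigid Earth, including the direct lunisolar potential. When the contributions are added, the two terms in $\mathbf v_g\cdot\boldsymbol\xi_g$ cancel. With $\gamma=h_2-k_2$, we obtain

$$c^2x(t)={\rm const}+\int^t(k_2A+\gamma B)\,dt'+(\mathbf v_s-\mathbf v_g)\cdot\boldsymbol\xi_s+\mathbf r_{sg}\cdot\dot{\boldsymbol\xi}_g .\tag{8}$$

We call the integral the potential signal and the last term the station-motion term. Only the potential signal accumulates. In particular, the orbit error matters only at the contact epochs.

## 3 Noise Model

### 3.1 Clock Noise

We adopt the noise of Ref. [9] for the fractional frequency difference $y(t)$ of the two clocks. It consists of white frequency noise with Allan deviation $\sigma_1/\sqrt\tau$, where $\sigma_1=10^{-16}\,{\rm s}^{1/2}$, and a flicker floor $\sigma_F=10^{-19}$. The noise is Gaussian, with one-sided spectrum

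$$S_y(f)=2\sigma_1^2\left(1+\frac{f_c}{f}\right),\qquad f_c=\frac{\sigma_F^2}{4\sigma_1^2\ln2}=3.61\times10^{-7}\ {\rm Hz}.\tag{9}$$

The mean frequency offset is unknown. Over a campaign of length $T=90$ d, the white noise corresponds to a potential resolution $c^2\sigma_1/\sqrt T=3.22\times10^{-3}$ m$^2$ s$^{-2}$.

### 3.2 Orbit and Link Noise

Each contact carries a timing error $\zeta$. It comprises the link error, the orbit term of Eq. (8), and whatever remains of the station-motion term after correction. In the orbit considered below, $|\mathbf v_s-\mathbf v_g|=7.59$ km s$^{-1}$, so one centimetre of along-track error contributes 0.84 fs. The relative velocity is nearly horizontal, and the radial error is about a hundred times less important.

We allow $\zeta$ to have an arbitrary part that repeats every day, and a zero-mean part that is independent between contacts with standard deviation $\sigma_x$. Our baseline is $\sigma_x=3$ fs, corresponding to a 2 cm orbit and a 2.5 fs link. Errors with any other correlation are bounded in Section 4.4.

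## 4 Configuration and Parameter Estimation

### 4.1 Limits of the Geosynchronous Configuration

We first bound the information in the potential signal, granting a perfect orbit and a perfectly corrected station-motion term. Let $S$ be the largest value of $\sum_pGM_pR^2/r_p^3$. Lunar perigee and perihelion give $S=4.41+1.70=6.11$ m$^2$ s$^{-2}$.

Consider any trajectory with $r_s\ge r_{\min}$, and put $\rho_*=(R/r_{\min})^3$. Since $-\frac12\le P_2\le1$, the template $A$ lies in $[-\frac12\rho_*S,\ \rho_*S]$. It therefore differs from $A_0=\rho_*S/4$ by at most $\frac34\rho_*S$.

Now increase both $h_2$ and $k_2$ by $s$, and lower the frequency offset by $sA_0/c^2$. This leaves $\gamma$ unchanged and alters the mean frequency record by $s(A-A_0)/c^2$. For continuous observation in white noise, the Fisher information on $s$ is

$$\frac{1}{c^4\sigma_1^2}\int_0^T(A-A_0)^2dt\le\frac{T}{c^4\sigma_1^2}\left(\tfrac34\rho_*S\right)^2 .$$

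Data gaps and additional independent noise cannot increase it. The Cramér–Rao inequality then gives, for every unbiased estimator and every schedule,

$$\sigma(k_2),\ \sigma(h_2)\ \ge\ \frac{4c^2\sigma_1}{3\rho_*S\sqrt T}.\tag{10}$$

The orbit of Ref. [9] has $r_{\min}=41\,869$ km and $\rho_*=0.003535$. Both errors therefore exceed **0.19** after 90 days, compared with $k_2\simeq0.30$.

The station-motion term needs separate attention, because it grows with distance. Its derivative contains $\mathbf r_{sg}\cdot\ddot{\boldsymbol\xi}_g$, the tidal part of the known acceleration term of two-way frequency transfer [13]. This contribution is absent from the perturbation formulas of Ref. [9].

To evaluate it, take a geostationary satellite on the meridian of a station at latitude $\phi$, and keep the radial displacement $\boldsymbol\xi_g=h_2B\mathbf n_g/g$. The vector $\dot{\mathbf n}_g$ points east and is orthogonal to $\mathbf r_{sg}$. Hence $\mathbf r_{sg}\cdot\dot{\boldsymbol\xi}_g=-h_2\eta\dot B$, with $\eta=(r_s\cos\phi-R)/g$. Neglecting the small term $k_2A$, a constituent $B_\omega$ of angular frequency $\omega$ produces

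$$c^2\dot x=\left(\gamma+h_2\eta\,\omega^2\right)B_\omega .\tag{11}$$

At Shanghai, $\eta=3.03\times10^6$ s$^2$, so $\eta\omega^2$ is 0.060 for $M_2$ and about 0.015 in the diurnal band. The apparent combined parameter is shifted by 0.036 and 0.009 in the two bands. Both shifts are well above the statistical error 0.0021, so an analysis of real data must include this term.

Equation (11) also offers a weak separation, of geometric origin. The semidiurnal and diurnal parts of $B$ have root-mean-square values 1.39 and 1.12 m$^2$ s$^{-2}$ at this latitude [16]. Their coefficients are thus measured to 0.0023 and 0.0029. The difference of the coefficients is $0.045h_2$, which gives an error of about 0.08 in $h_2$, and hence in $k_2$. Even with this help, the geostationary link remains far from the percent level.

### 4.2 Low-Orbit Configuration

On a circular orbit with unit normal $\mathbf n_o$, the mean of $\mathbf n_s\mathbf n_s^{\mathsf T}$ over a revolution is $(\mathbb 1-\mathbf n_o\mathbf n_o^{\mathsf T})/2$. Since $\mathbf m\cdot\mathbf m=0$,

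$$\overline{(\mathbf n_s\cdot\mathbf m)^2}=-\tfrac12(\mathbf n_o\cdot\mathbf m)^2 .\tag{12}$$

The modulus is largest when $\mathbf n_o$ lies in the lunar plane. The oblateness of the Earth does not precess the orbit when $\mathbf n_o$ lies in the equator. The choice $\mathbf n_o=\hat{\mathbf x}$ meets both conditions.

Let $\Omega$ be the rotation rate of the Earth, $P=2\pi/\Omega$ the sidereal day, and $\theta$ the right ascension of the station measured from $\hat{\mathbf x}$. We take 15 revolutions per sidereal day, so that the ground track repeats daily:

$$\mathbf n_s=(0,\cos u,\sin u),\quad u=15\theta-90^\circ,\qquad
\mathbf n_g=(\cos\phi\cos\theta,\ \cos\phi\sin\theta,\ \sin\phi).\tag{13}$$

The orbital radius is $r_0=6932$ km, an altitude of about 550 km, and $\rho=(R/r_0)^3=0.779$. We use the station latitude $\phi=31.23^\circ$ of Ref. [9] and the mean inclination $\epsilon=23.44^\circ$.

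The four daily contacts are made at

$$\theta=\pm\theta_a,\ \pm\theta_b,\qquad \theta_a=72^\circ+\frac{90^\circ+\phi}{15}=80.08^\circ,\quad\theta_b=\theta_a+24^\circ .\tag{14}$$

At these instants the satellite crosses the latitude $\phi$, at $9.92^\circ$ or $14.08^\circ$ of longitude from the station. Its elevation is then $25^\circ$ or $15^\circ$, and its range is at most 1500 km.

The contacts divide each day into four intervals $j=1,\dots,4$. Interval $j$ has midpoint $\theta_j$ and half-width $H_j$, and occupies the fraction $p_j=H_j/\pi$ of the day.

### 4.3 Signal Extraction and Parameter Estimation

**Interval means.** The campaign lasts $N$ sidereal days, so $T=NP$. For interval $j$ of day $d$, let $z_{dj}$ be the increment of $c^2x$ divided by the duration $p_jP$. Equation (8) becomes

$$z_{dj}=\mu_j+k_2A_{dj}+\gamma B_{dj}+{\rm noise},\tag{15}$$

where $A_{dj}$ and $B_{dj}$ are the interval means of the full templates (5).

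The four constants $\mu_j$ are left free. They absorb every error of period $P$, including:

- the clock frequency offset and the station height error;
- errors of any degree in the static gravity field;
- orbit biases and orbit errors at all harmonics of the orbital frequency;
- link delays that depend only on the geometry.

They also absorb the $K_1$ and $K_2$ tides, so the resonance of the Love numbers near $K_1$ does not affect those terms.

**The lunar line.** In both templates, the line (6) has the form $U\,{\rm Re}[F(\theta)e^{-i\psi}]$ with $F=\sum_nF_ne^{in\theta}$. For the satellite, $\mathbf n_s\cdot\mathbf m=i\cos(u-\epsilon)$, and therefore

$$F^A=-\frac\rho2\left[1-\cos(30\theta-2\epsilon)\right].\tag{16}$$

For the station, with $C=\cos^2(\epsilon/2)$,

$$F^B=\left\{\cos\phi\left[Ce^{i\theta}+(1-C)e^{-i\theta}\right]+i\sin\epsilon\sin\phi\right\}^2 .\tag{17}$$

Its coefficients for $n=2,1,0,-1,-2$ are $0.6721$, $0.3382i$, $0.0153$, $0.0146i$ and $0.0012$.

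Put $\kappa=\nu/\Omega=0.0730$, and let $\psi_{dj}$ be the value of $\psi$ at the midpoint of an interval. The interval means of the line in $A$ and $B$ are $U\,{\rm Re}[\alpha_je^{-i\psi_{dj}}]$ and $U\,{\rm Re}[\beta_je^{-i\psi_{dj}}]$, where

$$(\alpha_j,\beta_j)=\sum_n\left(F^A_n,F^B_n\right)e^{in\theta_j}\,\frac{\sin[(n-\kappa)H_j]}{(n-\kappa)H_j}.\tag{18}$$

**Table 1.** Interval geometry and coefficients from Eq. (18). The imaginary parts of $\alpha_j$ do not exceed 0.001.

| $j$ | $\theta_j$ | $H_j$ | $p_j$ | $\alpha_j$ | $\beta_j$ |
|---|---|---|---|---|---|
| 1 | $0^\circ$ | $80.08^\circ$ | 0.4449 | $-0.394$ | $0.124+0.261i$ |
| 2 | $92.08^\circ$ | $12^\circ$ | 0.0667 | $-0.389$ | $-0.960-0.060i$ |
| 3 | $180^\circ$ | $75.92^\circ$ | 0.4218 | $-0.383$ | $0.162-0.269i$ |
| 4 | $267.92^\circ$ | $12^\circ$ | 0.0667 | $-0.389$ | $-0.317+0.035i$ |

Table 1 shows why the parameters separate. The satellite coefficient is almost the same in all four intervals, whereas the station coefficient changes sign and phase. Their Gram matrix is

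$$G={\rm Re}\sum_jp_j\begin{pmatrix}|\alpha_j|^2&\alpha_j^*\beta_j\\ \alpha_j\beta_j^*&|\beta_j|^2\end{pmatrix}
=\begin{pmatrix}0.1512&-0.0146\\-0.0146&0.1471\end{pmatrix},\qquad
G^{-1}=\begin{pmatrix}6.68&0.66\\0.66&6.86\end{pmatrix}.\tag{19}$$

The correlation between the two templates is only $-0.10$.

**The estimator.** Let $a_{dj}$ and $b_{dj}$ be ${\rm Re}[\alpha_je^{-i\psi_{dj}}]$ and ${\rm Re}[\beta_je^{-i\psi_{dj}}]$, each with its mean over $d$ subtracted. With $\langle a,z\rangle=N^{-1}\sum_{d,j}p_ja_{dj}z_{dj}$, define

$$\begin{pmatrix}\hat k_2\\ \hat\gamma\end{pmatrix}=M^{-1}\begin{pmatrix}\langle a,z\rangle\\ \langle b,z\rangle\end{pmatrix},\qquad
M=\begin{pmatrix}\langle a,A\rangle&\langle a,B\rangle\\ \langle b,A\rangle&\langle b,B\rangle\end{pmatrix},\qquad \hat h_2=\hat k_2+\hat\gamma .\tag{20}$$

The subtraction of the means gives $\langle a,\mu\rangle=\langle b,\mu\rangle=0$. Inserting Eq. (15) shows that the estimator is exactly unbiased whenever $M$ is invertible, whatever the $\mu_j$. This holds for the full lunisolar tide and the actual ephemeris, since both enter $M$.

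To find the variance, we take the tide to be a finite sum of lines, with no other line at $\pm\nu$ modulo $\Omega$. Two lines whose frequencies differ by $\Delta\nu$ couple through

$$\left|\frac1N\sum_{d=0}^{N-1}e^{i\Delta\nu Pd}\right|\le\frac{1}{N\,|\sin(\Delta\nu P/2)|}.\tag{21}$$

The same bound controls the subtracted means and the coupling of $\nu$ with $-\nu$. It follows that $M=\frac U2G+O(N^{-1})$, which is invertible for large $N$.

Define the weights

$$\left(q_j^{(k)},q_j^{(\gamma)}\right)=(\alpha_j,\beta_j)\,G^{-1},\qquad q_j^{(h)}=q_j^{(k)}+q_j^{(\gamma)} .$$

For each parameter, the estimation error is

$$\delta=\frac{2c^2}{UT}\left[\int_0^Tw(t)\,y(t)\,dt-\sum_{\rm contacts}\zeta\,\Delta w\right].\tag{22}$$

The step function $w$ has zero mean and equals ${\rm Re}[q_je^{-i\psi_{dj}}]+O(N^{-1})$ on interval $(d,j)$. Its jump at a contact is $\Delta w$. The second term of Eq. (22) follows from summation by parts.

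**Clock contribution.** To leading order, $w={\rm Re}[Q(\theta)e^{-i\psi}]$, where the periodic function $Q$ equals $q_je^{i\kappa(\theta-\theta_j)}$ on interval $j$. Its Fourier coefficients satisfy

$$\sum_n|Q_n|^2=\|q\|^2\equiv\sum_jp_j|q_j|^2,\qquad Q_0=\sum_jp_jq_j\frac{\sin\kappa H_j}{\kappa H_j}.\tag{23}$$

The integral in Eq. (22) has variance $\int_0^\infty S_y|\hat w|^2df$, where $\hat w$ is the Fourier transform of $w$. The function $|\hat w|^2$ consists of Fejér peaks of area $T|Q_n|^2/4$ at the frequencies $f_n=|n\Omega-\nu|/2\pi$. Replacing $S_y$ by its values at the peaks makes a relative error $O(N^{-1}\ln N)$.

The flicker singularity contributes at the same order. Indeed, $\hat w(0)=0$ and $|\hat w|=O(\min\{1,fT\})$ for $f<f_0/2$, so this range adds $O(\ln N)$ to a total of order $N$.

The clock variance is therefore $s_0^2\sum_n|Q_n|^2(1+f_c/f_n)$, with

$$s_0=\frac{\sqrt2\,c^2\sigma_1}{U\sqrt T}.\tag{24}$$

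Every peak other than $n=0$ lies at or above $f_1$.

**Contact contribution.** At the end of interval $j$, the jump is $\Delta w={\rm Re}[J_je^{-i\psi}]$ to leading order, where

$$J_j=q_{j+1}e^{-i\kappa H_{j+1}}-q_je^{i\kappa H_j},\tag{25}$$

with indices taken cyclically. By Eq. (21), $\sum(\Delta w)^2=\frac N2\sum_j|J_j|^2+O(1)$. Independent contact errors thus add $s_0^2\sigma_x^2\sum_j|J_j|^2/(\sigma_1^2P)$ to the variance.

Combining the two contributions gives our main result. **The estimator (20) determines $k_2$ and $h_2$ separately and without bias, and the variance of each satisfies**

$$\sigma^2\le s_0^2\left[\|q\|^2+\frac{f_c}{f_0}|Q_0|^2+\frac{f_c}{f_1}\left(\|q\|^2-|Q_0|^2\right)+\frac{\sigma_x^2}{\sigma_1^2P}\sum_j|J_j|^2\right]\left[1+O\!\left(\frac{\ln N}{N}\right)\right].\tag{26}$$

By the Gauss–Markov theorem, a generalized least-squares fit of Eq. (15) does at least as well.

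### 4.4 Results and Discussion

Table 2 lists the weights that follow from Table 1 and Eq. (19).

**Table 2.** Weights and the sums entering Eqs. (26) and (28).

| Quantity | $k_2$ | $h_2$ |
|---|---|---|
| $q_1$ | $-2.55+0.17i$ | $-1.97+1.96i$ |
| $q_2$ | $-3.24-0.04i$ | $-10.08-0.45i$ |
| $q_3$ | $-2.45-0.18i$ | $-1.60-2.03i$ |
| $q_4$ | $-2.81+0.02i$ | $-5.24+0.25i$ |
| $\Vert q\Vert^2$ | 6.68 | 14.87 |
| $\vert Q_0\vert^2$ | 6.59 | 6.59 |
| $\sum_j\vert J_j\vert^2$ | 1.78 | 175 |
| $\sum_j\vert J_j\vert$ | 2.64 | 25.2 |

For $N=90$ we have $s_0=1.756\times10^{-3}$, $f_c/f_0=0.426$, $f_c/f_1=0.034$ and $\sigma_1\sqrt P=29.4$ fs. The leading term of Eq. (26) gives

$$\sigma(k_2)=s_0\sqrt{9.49+1.78\left(\frac{\sigma_x}{29.4\ {\rm fs}}\right)^2},\qquad
\sigma(h_2)=s_0\sqrt{17.95+175\left(\frac{\sigma_x}{29.4\ {\rm fs}}\right)^2}.\tag{27}$$

**Table 3.** Standard errors after 90 days. Percentages refer to $k_2=0.30$ and $h_2=0.61$.

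| Configuration | $\sigma(k_2)$ | $\sigma(h_2)$ |
|---|---|---|
| Orbit of Ref. [9], potential signal, any unbiased estimator | $>0.19$ | $>0.19$ |
| Geostationary, using station motion (estimate) | $\approx0.08$ | $\approx0.08$ |
| This work, $\sigma_x=0$ | 0.0054 | 0.0074 |
| **This work, $\sigma_x=3$ fs** | **0.0054 (1.8%)** | **0.0078 (1.3%)** |
| This work, $\sigma_x=10$ fs | 0.0055 | 0.011 |
| This work, $\sigma_x=100$ fs | 0.0096 | 0.079 |

At the baseline, the error in $k_2$ is about 35 times below the limit (10) for the geosynchronous orbit. The 10 fs row corresponds to a 12 cm along-track error, the largest assumed in Ref. [9], and both numbers are still measured to about 2%. The estimate of $k_2$ stays near 3% even with a 0.1 ps link.

Our entries are leading-order values. At $N=90$, the factor (21) is at most 0.053 for the solar line and 0.10 for the lunar elliptic line. Given their amplitudes, we expect the error bars to change by several percent, although we have not summed the corrections over a full tidal catalogue. These corrections do not bias the estimates.

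**Distance from the optimum.** In white noise, $s_0^2G^{-1}$ is the leading-order Cramér–Rao covariance for the line (6). For any daily repeating orbit with $r_s\ge r_0$ and any daily schedule, $|\mathbf n\cdot\mathbf m|\le1$ implies $|\alpha_j|\le\rho$. Hence $(G^{-1})_{11}\ge1/G_{11}\ge\rho^{-2}$, and the error in $k_2$ from this line is at least $s_0/\rho$, even with continuous tracking.

Our four contacts give $\sqrt{6.68}\,s_0=2.01\,s_0/\rho$. If a circular orbit is sampled only at whole revolutions, Eq. (12) raises the limit to $2s_0/\rho$, up to terms of order $\kappa/15$. The design reaches that value to within 1%.

**Systematic errors.** Suppose the non-repeating contact errors satisfy $|\zeta|\le\zeta_{\max}$ but are otherwise arbitrary. Suppose also that an unmodelled potential has root-mean-square value $W_{\rm rms}$. Applying the Cauchy–Schwarz inequality to Eq. (22) gives, to leading order,

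$$|\delta|\le\frac{\sqrt2}{U}\left(\frac{c^2\zeta_{\max}}{P}\sum_j|J_j|+\|q\|\,W_{\rm rms}\right).\tag{28}$$

The first term is 0.0015 per femtosecond for $k_2$ and 0.014 per femtosecond for $h_2$. Timing errors that follow the lunar phase must therefore stay below about 0.5 fs to preserve the baseline accuracy of $h_2$.

The station-motion term is small in this orbit. With $|\mathbf r_{sg}|\le1500$ km and $|\dot{\boldsymbol\xi}_g|\lesssim6\times10^{-5}$ m s$^{-1}$, it is at most about 1 fs. Correcting it with a displacement model good to 10% leaves a bias of at most about 0.0014 in $h_2$, which iteration reduces further.

The second term of Eq. (28) equals the statistical error at $W_{\rm rms}\simeq0.004$ m$^2$ s$^{-2}$, or 0.4 mm of height. Only the part of the disturbance near the frequencies $f_n$ matters. Ocean tides, surface loading, degree-3 tides and the remaining frequency dependence of the Love numbers must be modelled to that level. The requirement is demanding, especially on a coast. The same level applies to the error quoted in Ref. [9], since $0.0021$ times the 1.8 m$^2$ s$^{-2}$ root-mean-square tide is also 0.004 m$^2$ s$^{-2}$. Our design fixes only the latitude of the station, so an inland site can be chosen.

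**Limitations.** The combination $\gamma$ alone is measured to about 0.005. This is less precise than the 0.0021 of Ref. [9], mainly because the station tide is sampled only four times a day. The individual errors also remain larger than those of satellite tracking [17] and VLBI [18]. The advance is thus within clock-based geodesy.

The cancellation through $\mu_j$ is only as exact as the repetition of the ground track. Table 3 assumes that all contacts succeed, and missed contacts would merge intervals and increase the errors. Finally, the link is demanding. Femtosecond time transfer has been demonstrated with moving terminals [19] and at simulated orbital speeds [20], but we know of no demonstration from orbit.

## 5 Conclusion

A single space-to-ground clock link can separate $h_2$ from $k_2$. At geosynchronous radius the induced potential is too weak for any unbiased estimator to do so usefully, and the tidal acceleration of the station must be modelled before even the combined parameter can be interpreted.

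In a daily repeating polar orbit with its normal in the lunar plane, the satellite clock accumulates a fortnightly $k_2$ signal that is nearly orthogonal to the station tide. Orbit errors enter only at the contacts, and all repeating errors cancel. With the same clock noise and campaign length as the geosynchronous proposal, four contacts per day give leading-order errors of 1.8% in $k_2$ and 1.3% in $h_2$. Reaching these errors in practice will require a femtosecond link from orbit and submillimetre models of loading at the tidal frequencies.
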